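\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\inv}{^{-1}}

\begin{document}

\title{Twist and rigidity in Reeb flows of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth Reeb flow on a closed $(2n-1)$-manifold with an
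$(n-1)$-torus of symmetries either is part of a torus action or has a
twisting family of closed orbits. Nothing is assumed about
nondegeneracy, indices or fillings.

For this class of flows, in every dimension, we thereby answer a
question of Cristofaro-Gardiner and Mazzucchelli on the action
spectrum, and prove a conjecture of Abreu and Macarini on Reeb flows
with finitely many closed orbits.
\end{abstract}

\maketitle

\section{Introduction}

This paper shows that a Reeb flow with enough symmetry can have few
periods only for the obvious reason: the flow is part of a torus
action.

To be precise, let $Y$ be a closed connected manifold of dimension
$2n-1\geq 3$, and let $\alpha$ be a smooth contact form on $Y$ with Reeb
vector field $R$ and Reeb flow $\phi_t$. Suppose that a torus $T$ of
dimension $n-1$ acts effectively on $Y$ and preserves $\alpha$. We call
$(Y,\alpha,T)$ a {\bf contact system of complexity one}. Our main result
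is the following dichotomy; the terminology is reviewed after the
statement.

\begin{theorem}\label{main}
Let $(Y,\alpha,T)$ be a contact system of complexity one, with moment
map $\mu$. Then exactly one of the following holds.
\begin{itemize}
\item[(i)] The form $\alpha$ is K-contact.
\item[(ii)] There are an integer $m\geq 2$, a nonempty open cone
$C\subset\R^m$ and a smooth function $f:C\to(0,\infty)$, homogeneous of
degree one and with Hessian of rank $m-1$, such that for every
$p\in C\cap\Z^m$ there is a closed Reeb orbit $\gamma_p$ of period
$f(p)$. If $p$ and $p'$ are not proportional, then $\gamma_p$ and
$\gamma_{p'}$ lie on different level sets of $\mu$.
\end{itemize}
In case {\rm(ii)} the action spectrum is not contained in any finite
union of cyclic subgroups of $\R$. Moreover, for some $c>0$ and all large
$t$, at least $ct^2$ level sets of $\mu$ carry a closed orbit of period
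at most $t$.
\end{theorem}

For $\eta\in\ft$ let $\eta_Y$ be the induced vector field on $Y$. The
{\bf moment map} $\mu:Y\to\ft^*$ has components
$\mu_\eta=\alpha(\eta_Y)$. It is invariant under $T$ and under the Reeb
flow. The {\bf action spectrum} $\sigma(\alpha)$ is the set of all
periods, minimal or not, of closed Reeb orbits. It has {\bf rank one} if
$\sigma(\alpha)\subset a\Z$ for some $a>0$. The form $\alpha$ is {\bf
Besse} if all its Reeb orbits are closed. It is {\bf K-contact} if its
Reeb flow is a one-parameter subgroup of a torus acting smoothly on $Y$
and preserving $\alpha$. A nondegenerate contact form is {\bf lacunary}
if the Conley--Zehnder indices of all closed orbits have the same parity.
A contact manifold is a {\bf prequantization} of a symplectic orbifold
$B$ if it has a contact form whose Reeb flow is a circle action with
quotient $B$.

The theorem applies to all toric contact forms, by passing to a subtorus.
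It also applies to every star-shaped level set of a smooth function of
$|z_1|^2,\dots,|z_n|^2$ and one monomial $z^a\bar z^b$ on $\C^n$, such as
a normal form with a single resonance. The moment map is allowed to
vanish. The singularities of the reduced dynamics may be arbitrarily
degenerate.

In dimension three, holomorphic curves give strong results with no
symmetry at all. Cristofaro-Gardiner and Mazzucchelli \cite{CM} proved
that a contact form with action spectrum of rank one is Besse.
Cristofaro-Gardiner, Hryniewicz, Hutchings and Liu \cite{CHHL} proved
that a form with exactly two simple closed orbits is nondegenerate and
lives on a sphere or a lens space. In higher dimensions the spectral
characterizations known to us either are local near a Zoll form
\cite{AB}, or use spectral invariants in place of the action spectrum
\cite{GGM}. The multiplicity results of \cite{CGG, AM} assume conditions
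on the indices. Two questions stand out.
\begin{itemize}
\item Is a contact form with action spectrum of rank one Besse in every
dimension? This is \cite[Question~1.4]{CM}.
\item Is a contact form with finitely many simple closed orbits always
nondegenerate and lacunary, and is the underlying manifold a
prequantization of an orbifold? Abreu and Macarini \cite{AM} conjecture
that this is so.
\end{itemize}
Theorem~\ref{main} settles both questions for systems of complexity one.

\begin{corollary}\label{cor-spectrum}
Let $(Y,\alpha,T)$ be a contact system of complexity one. Then $\alpha$
is K-contact if and only if its closed orbits have only finitely many
minimal periods. It is Besse if and only if its action spectrum has rank
one.
\end{corollary}

\begin{corollary}\label{cor-finite}
Let $(Y,\alpha,T)$ be a contact system of complexity one with finitely
many simple closed orbits. Then $\alpha$ is K-contact, nondegenerate and
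lacunary. The contact manifold $(Y,\ker\alpha)$ is a prequantization of a
symplectic orbifold $B$, and the number of simple closed orbits is
$\dim H^*(B;\Q)$.

In particular, a system of complexity one on a rational homology
$(2n-1)$-sphere has either exactly $n$ or infinitely many simple closed
orbits.
\end{corollary}

We do not resolve either question for arbitrary contact forms. The
dichotomy itself fails for tori of dimension $n-2$, already when $n=2$.
Indeed, there are Reeb flows on $S^3$ with two closed orbits and a dense
orbit \cite{K, AGZ}, and these satisfy neither (i) nor (ii).

The proof uses no Floer theory. We study the frequency map of the system,
which is a Gauss map, and use the classical fact that the level sets of a
degenerate Gauss map are flat \cite{HN}. To obtain a compact manifold we
pass to a closed stratum, a device used by Lerman \cite{L} to find
relative periodic orbits. Degenerate singularities are avoided by a
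version of the virtual period argument of Mallet-Paret and Yorke
\cite{MY}. Once a form is known to be K-contact, the analysis of its
closed orbits is standard (cf.\ \cite{R, GNT}); we include the short
arguments.

The paper closes with Proposition~\ref{prop-rational}, which shows that
``rank one'' cannot be weakened to ``all periods are commensurable.''

\section{Proof of Theorem~\ref{main}}

If a torus $G$ acts on a manifold $Z$, preserving a contact form $\alpha$
and with moment map $J$, then Cartan's formula gives
\begin{equation}\label{eq-moment}
dJ_\eta=-\iota(\eta_Z)\,d\alpha \qquad (\eta\in\fg).
\end{equation}
Thus $z$ is a critical point of $J_\eta$ exactly when $\eta_Z(z)$ is a
multiple of $R(z)$.

We deduce Theorem~\ref{main} from a special case, in which the Reeb
vector field is tangent to the orbits of the torus. In this special case
we must allow manifolds that are neither compact nor connected.

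\begin{theorem}\label{special}
Let a torus $G$ act on a manifold $Z$, preserving a contact form $\alpha$
and with moment map $J$. Assume that the action is locally free on a
dense set. Suppose that there is a smooth invariant map $\nu:Z\to\fg$
with compact level sets such that
\[
R(z)=\nu(z)_Z(z)\qquad\text{for all } z\in Z.
\]
Suppose that $\nu$ is not locally constant. Then there are a subtorus
$S\subset G$ with $m=\dim G/S\geq2$, an embedded $(m-1)$-disc
$D\subset Z^S$, an open cone $C\subset\fg/\fs$ and a smooth function
$f:C\to(0,\infty)$, homogeneous of degree one, with the following
properties.
\begin{itemize}
\item[(a)] The map $\bar\nu=\nu \bmod \fs$ takes $D$ diffeomorphically
onto $\{f=1\}$.
\item[(b)] The restriction $J|_D$ is an immersion, and
$df(\bar\nu(z))=J(z)$ for all $z\in D$.
\end{itemize}
\end{theorem}

Here we identify $(\fg/\fs)^*$ with the annihilator $\fs^\circ$, in which
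$J|_{Z^S}$ takes its values. By (b) the Hessian of $f$ has rank $m-1$.
Let $p\in C$ lie in the integral lattice of $G/S$, and let $z_p\in D$ be
the point with $\bar\nu(z_p)=p/f(p)$. Since $\nu$ is invariant,
\begin{equation}\label{eq-closed}
\phi_{f(p)}(z_p)=\exp\bigl(f(p)\nu(z_p)\bigr)\cdot z_p=z_p .
\end{equation}
So Theorem~\ref{special} produces closed orbits of the kind required in
(ii).

The idea of its proof is as follows. We intersect a generic level set of
$\nu$ with the deepest stratum that it meets, and obtain a closed
manifold. The moment map sends this manifold onto an open subset of an
affine space. The affine space must then be a point, and this says that
the frequency map of the stratum is nondegenerate.

\begin{proof}[Proof of Theorem~\ref{special}]
We have $\la J,\nu\ra=\alpha(R)=1$. By \eqref{eq-moment} we also have
$\la dJ,\nu\ra=-\iota(R)\,d\alpha=0$. Hence
\begin{equation}\label{eq-legendre}
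\la J,\nu\ra=1,\qquad \la dJ,\nu\ra=0,\qquad \la J,d\nu\ra=0 .
\end{equation}

{\em Step 1: a generic level set.} Let $r\geq1$ be the maximal rank of
$d\nu$. Choose a linear map $\pi:\fg\to\R^r$ such that $\pi\circ\nu$ is a
submersion at some point. The manifold $Z$ is the union of countably many
submanifolds $Z_\fs=\{z\mid\fg_z=\fs\}$, where $\fg_z$ is the Lie algebra
of the stabilizer of $z$. The image of $\pi\circ\nu$ has nonempty
interior. By Sard's theorem there is therefore a point $\nu_0\in\nu(Z)$
such that $\pi(\nu_0)$ is a regular value of $\pi\circ\nu|_{Z_\fs}$ for
every $\fs$. Let $K=\nu\inv(\nu_0)$. This set is compact and nonempty.

At each point of $K$ the rank of $d\nu$ is $r$. Since $r$ is maximal, the
rank is constant near $K$. So near any $y\in K$ the map $\nu$ is a
submersion onto an $r$-dimensional submanifold of $\fg$, on which $\pi$
restricts to a chart. Consequently $K$ is a submanifold of codimension
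$r$, it coincides locally with a level set of $\pi\circ\nu$, and the
$r$-dimensional space
\[
W_y=d\nu(T_yZ)\subset\fg
\]
is locally constant as $y$ varies in $K$. By \eqref{eq-legendre}, $J(y)$
annihilates $W_y$.

{\em Step 2: a closed stratum.} Choose a point of $K$ whose stabilizer
has the largest dimension among points of $K$. Let $S$ be the identity
component of this stabilizer, let $m=\dim G/S$, and let $Q$ be the
component of $Z^S$ through the point. By maximality $K\cap Q\subset
Z_\fs$, and $Z_\fs\cap Q$ is open in $Q$. By the choice of $\nu_0$, the
compact set $K\cap Q$ is thus a submanifold of $Q$ of codimension $r$,
without boundary. Let $K_0$ be one of its components, and let $W$ be the
constant value of $W_y$ on $K_0$.

For $y\in K_0$ write $T_yZ=T_yQ\oplus E$, where $E$ is the sum of the
nontrivial isotypic components of the representation of $S$. Since
$\alpha$, $R$ and $\nu$ are invariant, we have
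\[
E\subset\ker\alpha,\qquad R(y)\in T_yQ,\qquad d\nu(E)=0 .
\]
Moreover $E$ and $T_yQ$ are orthogonal with respect to $d\alpha$. So
$d\alpha$ is nondegenerate on $E$, and its kernel on $T_yQ$ is spanned by
$R(y)$. Note also that $E\subset T_yK$ and $d\nu(T_yQ)=W$.

We claim that
\begin{equation}\label{eq-transverse}
W\cap\fs=0 .
\end{equation}
Let $w\in W\cap\fs$. Since $w\in\fs$, the function $J_w$ has a critical
point at $y$. By \eqref{eq-moment} its Hessian there is
$(e,e')\mapsto-d\alpha(we,e')$, where $w$ acts by the isotropy
representation. Since $w\in W$, the function $J_w$ vanishes on $K$ near
$y$. Its Hessian therefore vanishes on $T_yK$, and in particular on $E$.
As $d\alpha$ is nondegenerate on $E$, the element $w$ acts trivially on
$E$, hence on $T_yZ$. Then $w_Z$ vanishes near $y$. The action is locally
free on a dense set, so $w=0$. This proves \eqref{eq-transverse}.

{\em Step 3: flatness.} The image $J(K_0)$ lies in the affine space
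\[
\cA=\{\,j\in\fs^\circ\mid\la j,\nu_0\ra=1,\ j|_W=0\,\}.
\]
Any element of $\cA$ annihilates $W+\fs$ but not $\nu_0$, so
$\nu_0\notin W+\fs$. Together with \eqref{eq-transverse} this gives
$\dim\cA=m-1-r$.

Let $y\in K_0$. By \eqref{eq-moment}, an element $\eta\in\fg$ annihilates
$dJ(T_yQ)$ if and only if $\eta_Z(y)$ is a multiple of $R(y)$, that is,
if and only if $\eta\in\R\nu_0+\fs$. So $dJ$ has rank $m-1$ on $T_yQ$.
Its rank on the codimension $r$ subspace $T_yK_0$ is then at least
$m-1-r$. Hence $J:K_0\to\cA$ is a submersion. Its image is nonempty, open
and compact, so $\cA$ is a point. Thus $m=r+1\geq2$, and $dJ$ vanishes on
$TK_0$.

{\em Step 4: the function $f$.} Fix $y\in K_0$, and let $D\subset Q$ be a
small $(m-1)$-disc through $y$ transverse to $K_0$. On $T_yQ$ the maps
$dJ$ and $d\bar\nu$ both vanish on $T_yK_0$ and both have rank $m-1$; for
$d\bar\nu$ we use \eqref{eq-transverse}. So $J|_D$ and $\bar\nu|_D$ are
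immersions if $D$ is small. By \eqref{eq-legendre} the hypersurface
$\bar\nu(D)$ is transverse to the rays through the origin. After
shrinking $D$, the map $(t,z)\mapsto t\bar\nu(z)$ is therefore a
diffeomorphism from $(0,\infty)\times D$ onto an open cone $C$. Define
$f(t\bar\nu(z))=t$. The covectors $df(\bar\nu(z))$ and $J(z)$ both equal
$1$ on $\bar\nu(z)$ and vanish on $d\bar\nu(T_zD)$, so they coincide.
\end{proof}

Now let $(Y,\alpha,T)$ be a contact system of complexity one. By
\eqref{eq-moment}, a point $y$ is a regular point of $\mu$ if and only if
$R(y)$ and the vectors $\eta_Y(y)$, $\eta\in\ft$, span a space of
dimension $n$. We distinguish two cases, according to whether regular
points exist.

\subsection*{Systems with no regular points.}
Since $Y$ is connected, $T$ acts freely on a dense open set. If $\mu$ has
no regular points, then $R$ is tangent to the orbits of $T$ on this set.

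\begin{lemma}\label{lem-division}
If $\mu$ has no regular points, then there is a smooth invariant map
$\nu:Y\to\ft$ with $R(y)=\nu(y)_Y(y)$ for all $y\in Y$.
\end{lemma}

\begin{proof}
Where $T$ acts freely, the map $\nu$ exists and is unique, smooth and
invariant. We show that it extends smoothly over any point $y$.

Let $S$ be the identity component of the stabilizer of $y$, and write
$T=T'\times S$ and $\nu=(\nu',\nu'')$. By the slice theorem, a
neighborhood of $y$ is identified with a neighborhood of $(1,0,0)$ in
$T'\times\R^k\times\C^l$. In this model $T'$ acts by translations, and
$S$ acts on $\C^l$ with weights $w_1,\dots,w_l$ that span $\fs^*$. The
map $\nu'$ is the $T'$-component of $R$, so it extends smoothly.

Let $u_j+iv_j$ be the component of $R$ along the coordinate
$z_j=a_j+ib_j$. On a dense set it equals $i\la w_j,\nu''\ra z_j$. So
$a_ju_j+b_jv_j=0$ everywhere. In particular $u_j$ vanishes on
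$\{b_j=0\}$, and $-u_j/b_j=\la w_j,\nu''\ra$ extends smoothly. The
weights span $\fs^*$, so $\nu''$ extends smoothly as well.
\end{proof}

\subsection*{The space of relative periodic orbits.}
Assume next that $\mu$ has a regular point. Define
\[
\cP=\{(y,\tau,\xi)\in Y\times(0,\infty)\times\ft\mid
y\text{ is regular for }\mu,\ \phi_\tau(y)=\exp(\xi)\cdot y\},
\]
and let $Z$ be the closure of $\cP$ in $Y\times(0,\infty)\times\ft$.

The set $\cP$ is not empty. Indeed, by Sard's theorem $\mu$ has a
nonempty regular level set. This is a closed $n$-manifold on which
$\R\times T$ acts with open, hence compact, orbits. The stabilizer of any
of its points is cocompact in $\R\times T$, so it contains an element
$(\tau,\exp(-\xi))$ with $\tau>0$.

We will show that $Z$ is a smooth manifold to which
Theorem~\ref{special} applies. Consider the symplectization
$M=Y\times(0,\infty)$ with the form $\omega=d(s\alpha)$, and identify $Y$
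with $\{s=1\}$. The map
\[
F=(s,s\mu):M\to\R\times\ft^*
\]
has $n$ Poisson commuting components, which generate the Reeb flow and
the action of $T$. We recall the notion of an elliptic orbit of such a
map, and the corresponding normal form.

\begin{definition}
Let $F:M\to\R^n$ have Poisson commuting components, where $\dim M=2n$.
Let $\cO$ be a compact $d$-dimensional orbit of the resulting action of
$\R^n$, and let $x\in\cO$. The functions $\la a,F\ra$ that have a critical
point at $x$ form a space of dimension $n-d$. Their linearized
Hamiltonian vector fields act on $N=(T_x\cO)^\omega/T_x\cO$. The orbit is
{\bf elliptic} if these operators form a Cartan subalgebra of $\fsp(N)$
whose elements have purely imaginary eigenvalues. The case $d=n$ is
included.
\end{definition}

\begin{theorem}[Eliasson \cite{E}, Dufour--Molino \cite{DM}; see also
\cite{MZ}]\label{eliasson}
An elliptic orbit $\cO$ has an invariant neighborhood with symplectic
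coordinates $(\theta,p,z)\in(\R/\Z)^d\times\R^d\times\C^{n-d}$ such that
$\cO=\{p=0,\ z=0\}$ and $F=\Psi\circ I$. Here
$I=(p,\pi|z_1|^2,\dots,\pi|z_{n-d}|^2)$, and $\Psi$ is a smooth map
defined near $0\in\R^n$.
\end{theorem}

Ellipticity implies that $d\Psi(0)$ is invertible.

The singularities of our map $F$ are arbitrary. The next lemma says that
only elliptic ones can be approached with bounded return data
$(\tau,\xi)$.

\begin{lemma}\label{lem-elliptic}
If $(y,\tau,\xi)\in Z$, then the $\R\times T$-orbit $\cO$ of $y$ in $M$
is elliptic.
\end{lemma}

\begin{proof}
By continuity $\phi_\tau(y)=\exp(\xi)\cdot y$, so $\cO$ is compact. Let
$S$ be the stabilizer of $y$ in $T$, and let $h=\dim S$. The Lie algebra
$\fs$ acts faithfully on $T_yM$, by semisimple operators with imaginary
eigenvalues. It acts trivially on $T_y\cO$, and hence on the dual space
$T_yM/(T_y\cO)^\omega$. So it acts faithfully on
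$N=(T_y\cO)^\omega/T_y\cO$, and we regard it as a subalgebra of
$\fsp(N)$.

Suppose first that $R(y)$ is not tangent to $T\cdot y$. Then
$\dim\cO=n-h$ and $\dim N=2h$. So $\fs$ is a Cartan subalgebra of
$\fsp(N)$, and $\cO$ is elliptic.

Suppose now that $R(y)=\zeta_Y(y)$ for some $\zeta\in\ft$. Then
$\dim\cO=n-1-h$ and $\dim N=2h+2$. The vector field $X=R-\zeta_Y$
vanishes along $\cO$. Let $L$ be its linearization on $T_yM$, and let
$\bar L\in\fsp(N)$ be the induced operator. We have to show that
$\fs+\R\bar L$ is a Cartan subalgebra with imaginary eigenvalues.

Write the real Jordan decomposition $\bar L=L_e+L_h+L_n$. Here $L_e$ is
semisimple with imaginary eigenvalues, $L_h$ is semisimple with real
eigenvalues, and $L_n$ is nilpotent. All three lie in $\fsp(N)$ and
commute with one another and with $\fs$. If $L_e\notin\fs$, then
$\fs\oplus\R L_e$ is an abelian algebra of semisimple operators of
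dimension $h+1$, hence a Cartan subalgebra. It is its own centralizer, so
it contains $\bar L$. Then $\bar L=L_e$, and $\cO$ is elliptic.

It remains to exclude the case $L_e\in\fs$. In this case we add $L_e$ to
$\zeta$, after which $\bar L$ has only real eigenvalues. The operator $L$
vanishes on $T_y\cO$ and induces zero on $T_yM/(T_y\cO)^\omega$. So $L$
has only real eigenvalues too. From now on we restrict $L$ to the
invariant subspace $T_yY$.

Let $(y_j,\tau_j,\xi_j)\in\cP$ converge to $(y,\tau,\xi)$. Put
$g=\exp(\xi-\tau\zeta)$. Since $X(y)=0$, we have $g\in S$. Define
$\zeta_j\in\ft$ by
\[
\xi_j-\tau_j\zeta_j=\xi-\tau\zeta ,
\]
so that $\zeta_j\to\zeta$. Let $c_j$ be the trajectory of
$X_j=R-(\zeta_j)_Y$ with $c_j(0)=y_j$. Then $c_j(\tau_j)=g\cdot y_j$, and
$c_j$ converges to the constant $y$ uniformly on bounded intervals. Since
$y_j$ is a regular point of $\mu$, we have $\dot c_j(0)\neq0$.

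Work in coordinates on $Y$ centered at $y$ in which $S$ acts by
orthogonal linear maps. The curves $u_j=\dot c_j/|\dot c_j(0)|$ solve the
equations $\dot u_j=DX_j(c_j)\,u_j$. A subsequence therefore converges to
$e^{tL}v$ for some unit vector $v$. The fields $X_j$ are $g$-invariant,
so $u_j(\tau_j)=g\,u_j(0)$, and in the limit
\begin{equation}\label{eq-virtual}
e^{\tau L}v=gv .
\end{equation}
Let $\Pi$ be the orthogonal projection onto $\ker(g-1)$. It commutes with
$L$. We have
\[
\Pi\int_0^{\tau_j}u_j\,dt=\frac{\Pi(gy_j-y_j)}{|\dot c_j(0)|}=0 ,
\qquad\text{hence}\qquad
\Bigl(\int_0^\tau e^{tL}\,dt\Bigr)\Pi v=0 .
\]
The operator in parentheses has positive eigenvalues, so $\Pi v=0$. On
$\ker\Pi$ the operators $g$ and $e^{\tau L}$ commute. The eigenvalues of
the first have modulus one and differ from $1$, while those of the second
are positive. So $e^{\tau L}-g$ is invertible on $\ker\Pi$. This
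contradicts \eqref{eq-virtual}.
\end{proof}

\begin{lemma}\label{lem-graph}
Near each of its points, $Z$ is the graph of a smooth map
$y\mapsto(\tau(y),\xi(y))$ defined on an open subset of $Y$.
\end{lemma}

\begin{proof}
Let $(y_0,\tau_0,\xi_0)\in Z$. By Lemma~\ref{lem-elliptic} we may apply
Theorem~\ref{eliasson} to the orbit of $y_0$. The map $I$ generates the
standard action of $(\R/\Z)^n$. Near $\cO$, this action is free precisely
at the regular points of $F$. These points are dense near $\cO$, and the
set of regular points of $F$ is the product of the set of regular points
of $\mu$ with $(0,\infty)$. So regular points of $\mu$ are dense in $Y$
near $y_0$.

For $a=(\tau,-\xi)$, the time-one map of the Hamiltonian $\la a,F\ra$ is
$\exp(-\xi)\circ\phi_\tau$. It moves a point $y$ by the element
$d\Psi(I(y))^*a$ of $(\R/\Z)^n$. So for a regular point $y$ near $y_0$
and $\tau>0$,
\[
(y,\tau,\xi)\in\cP\quad\Longleftrightarrow\quad
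d\Psi(I(y))^*(\tau,-\xi)\in\Z^n .
\]
Near $(y_0,\tau_0,\xi_0)$ this integer vector has a fixed value $k$.
There $\cP$ is the graph of the smooth map
$(\tau,-\xi)=(d\Psi(I(y))^*)\inv k$ over the set of regular points.
Taking closures proves the lemma.
\end{proof}

Thus $Z$ is a manifold and the projection $Z\to Y$ is a local
diffeomorphism. We pull $\alpha$ and $\mu$ back to $Z$ and keep their
names. The Reeb flow and the torus $T$ act on $Z$ through the first
factor, and they preserve the smooth functions $\tau$ and $\xi$.

\begin{lemma}\label{lem-circle}
The vector field $V=\tau R-\xi_Z$ generates an action of $\R/\Z$ on $Z$
that commutes with $T$ and preserves $\alpha$, $\tau$ and $\xi$.
\end{lemma}

\begin{proof}
The flow of $V$ is
$(y,\tau,\xi)\mapsto(\exp(-t\xi)\cdot\phi_{t\tau}(y),\tau,\xi)$. It
commutes with $T$, preserves $\tau$ and $\xi$, and is the identity at
$t=1$. Since $\phi$ and $T$ preserve $\alpha$ and $\mu$, the time-$t$ map
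pulls $\alpha$ back to
\[
\alpha+t\bigl(d\tau-\la\mu,d\xi\ra\bigr).
\]
Setting $t=1$ shows that $d\tau-\la\mu,d\xi\ra=0$.
\end{proof}

\subsection*{End of the proof.}
We first show that (i) or (ii) holds.

Suppose that $\mu$ has no regular points, and let $\nu$ be the map of
Lemma~\ref{lem-division}. If $\nu$ is constant, then the Reeb flow is a
subgroup of $T$ and (i) holds. Otherwise we apply Theorem~\ref{special}
with $Z=Y$, $G=T$ and $J=\mu$. Shrink $D$ so that $\mu|_D$ is injective,
and identify the integral lattice of $G/S$ with $\Z^m$. Then
\eqref{eq-closed} gives (ii).

Suppose that $\mu$ has a regular point. By Lemma~\ref{lem-circle} the
torus $G=T\times\R/\Z$ acts on $Z$ and preserves $\alpha$. The action is
locally free on the dense subset $\cP$. Its moment map is $J=(\mu,A)$,
where $A=\alpha(V)$. The Reeb field is given by the invariant map
\[
\nu=(\xi/\tau,\,1/\tau):Z\to\ft\times\R .
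\]
A level set of $\nu$ is a closed subset of $Y\times\{(\tau,\xi)\}$, so it
is compact.

If $\nu$ is locally constant, then every component of $Z$ is compact. The
image of a component in $Y$ is open and closed, so it is all of $Y$.
Hence $\phi_\tau=\exp(\xi)$ on $Y$ for some fixed $\tau>0$ and
$\xi\in\ft$. The action of $\R\times T$ then factors through the quotient
by the subgroup generated by $(\tau,\exp(-\xi))$. This quotient is a
torus, so (i) holds.

If $\nu$ is not locally constant, we apply Theorem~\ref{special}. The
closed orbits \eqref{eq-closed} project to closed orbits in $Y$ of period
$f(p)$. The identity $\la dJ,\nu\ra=0$ reads $dA=-\la\xi,d\mu\ra$. Since
$J|_D$ is an immersion, so is $\mu|_D$. After shrinking $D$ we may assume
that $\mu|_D$ is injective, and (ii) follows.

Now assume (ii). The number of primitive vectors $p\in C\cap\Z^m$ with
$f(p)\leq t$ is at least a positive constant times $t^m$ for large $t$.
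As $m\geq2$, this gives the count of level sets in Theorem~\ref{main}.
The statement about the action spectrum is the following lemma.

\begin{lemma}\label{lem-cyclic}
The set $f(C\cap\Z^m)$ is not contained in a finite union
$a_1\Z\cup\dots\cup a_l\Z$.
\end{lemma}

\begin{proof}
Suppose that it is. Choose $p\in C\cap\Z^m$ and $v\in\Z^m$ with
$d^2f(p)(v,v)\neq0$. By van der Waerden's theorem there is an $\ell$ such
that every coloring of $\{1,\dots,\ell\}$ with $l$ colors has a
monochromatic three-term arithmetic progression. For large integers $k$
the function $f_k(t)=f(kp+tv)$ is defined on $[1,\ell]$. Its second
derivative
\[
f_k''(t)=k\inv\,d^2f(p+tv/k)(v,v)
\]
is nowhere zero on this interval, and tends to zero uniformly as
$k\to\infty$. Color $j$ by an index $i$ such that $f_k(j)\in a_i\Z$. For
a monochromatic progression $j-e$, $j$, $j+e$, the number
\[
f_k(j-e)-2f_k(j)+f_k(j+e)
\]
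lies in one of the groups $a_i\Z$. It also equals $e^2f_k''(t)$ for some
$t\in[1,\ell]$. So it is nonzero and tends to zero as $k\to\infty$, which
is impossible.
\end{proof}

Finally, a torus action on a closed manifold has finitely many
stabilizers. A K-contact form therefore has finitely many minimal
periods. By Lemma~\ref{lem-cyclic}, (i) and (ii) exclude each other. This
completes the proof of Theorem~\ref{main}. \qed

\subsection*{The K-contact case.}
We turn to the corollaries. For a K-contact form, let $\bT$ be the
closure of the Reeb flow. It is a torus acting effectively on $Y$. Let
$J$ be its moment map, and let $\rho$ be the element of its Lie algebra
that generates $R$. The closed Reeb orbits are exactly the
one-dimensional orbits of $\bT$.

\begin{proof}[Proof of Corollary~\ref{cor-spectrum}]
The first statement follows from Theorem~\ref{main} and the last
paragraph of its proof. If $\alpha$ is Besse, then its Reeb flow is
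periodic by Wadsley's theorem \cite{W}. The finitely many minimal periods
divide a common period, so the spectrum has rank one.

Conversely, suppose that $\sigma(\alpha)\subset a\Z$. By
Theorem~\ref{main} the form is K-contact. Let $Y_1$ be the union of the
closed orbits. We claim that $J(Y_1)$ spans the dual of the Lie algebra
of $\bT$.

Consider the subspaces $\fs+\R\rho$, where $\fs$ is a stabilizer algebra
of codimension at least two. They are proper, and there are finitely many
of them. If $\eta$ lies in none of them, then by \eqref{eq-moment} every
critical point of $J_\eta$ lies in $Y_1$. Hence $\max_YJ_\eta=
\sup_{Y_1}J_\eta$ for a dense set of $\eta$, and by continuity for all
$\eta$. If $\eta$ annihilates $J(Y_1)$, we apply this to $\pm\eta$ and
find that $J_\eta\equiv0$. By \eqref{eq-moment} this forces $\eta_Y=0$,
so $\eta=0$. The claim follows.

On a closed orbit of minimal period $b$ the torus $\bT$ acts through a
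character $\chi:\bT\to\R/\Z$. On this orbit $J=b\chi$, and
$\la\chi,\rho\ra=1/b$. Since $b\in a\Z$, the vector $a\rho$ takes
rational values on a spanning set of characters. So it generates a
circle, and $\alpha$ is Besse.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-finite}]
Alternative (ii) gives infinitely many simple closed orbits, so $\alpha$
is K-contact. The Reeb flow then preserves a Riemannian metric. For $b>0$
the fixed point set of the isometry $\phi_b$ is a submanifold with
tangent spaces $\ker(d\phi_b-1)$. It consists of finitely many circles.
So the linearized return map $P$ of any closed orbit, simple or not, does
not have the eigenvalue $1$. Its eigenvalues lie on the unit circle, so
$\det(1-P)>0$. The sign of this determinant fixes the parity of the
Conley--Zehnder index. Thus $\alpha$ is nondegenerate and lacunary.

Choose a rational vector $\eta$ close to $\rho$. Then $J_\eta>0$, and the
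contact form $\alpha/J_\eta$ has the periodic Reeb field $\eta_Y$. The
quotient $B$ of $Y$ by this circle is a compact symplectic orbifold. The
torus $\bT$ acts on $B$ with moment map $J/J_\eta$, and its fixed points
correspond to the simple closed orbits of $R$. They are isolated. A
generic component of the moment map is therefore a Morse function on $B$
with even indices, whose critical points are the fixed points. By Morse
theory on orbifolds \cite[\S\S4--5]{LT} their number is
$\dim H^*(B;\Q)$. If $Y$ is a rational homology sphere, the Gysin
sequence shows that this number is $n$.
\end{proof}

Lemma~\ref{lem-cyclic} might suggest that a twisting system always has
two incommensurable periods. Our last result shows that this is not so,
even for toric systems in dimension three.

\begin{proposition}\label{prop-rational}
There is a smooth star-shaped hypersurface in $\C^2$, invariant under the
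standard two-torus, whose action spectrum consists of rational numbers
and which is not Besse.
\end{proposition}

\begin{proof}
Let $Y$ be the preimage under $(\pi|z_1|^2,\pi|z_2|^2)$ of the arc
\[
c(u)=\bigl(1-u^2,\ 1-(1-u)^2\bigr),\qquad 0\leq u\leq1 .
\]
The arc is regular and meets the coordinate axes transversally at $(1,0)$
and $(0,1)$, so $Y$ is smooth. Its normal at $c(u)$ is $(1-u,u)$, and
$\la(1-u,u),c(u)\ra=1-u+u^2>0$. So $Y$ is star-shaped. Over $c(u)$ the
Reeb flow of the standard Liouville form is the linear flow with
frequency vector
\[
\frac{(1-u,\,u)}{1-u+u^2}.
\]
For $0<u<1$ its orbits are closed exactly when $u$ is rational, and then
their periods are rational. The two orbits over the end points of the arc
have minimal period $1$.
\end{proof}

\begin{thebibliography}{CHHL}

\bibitem[AB]{AB} A. Abbondandolo and G. Benedetti, {\em On the local
systolic optimality of Zoll contact forms}, Geom. Funct. Anal. {\bf 33}
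(2023), 299--363.

\bibitem[AM]{AM} M. Abreu and L. Macarini, {\em Multiplicity of closed
Reeb orbits on contact manifolds with periodic equivariant symplectic
homology}, arXiv:2607.01219.

\bibitem[AGZ]{AGZ} P. Albers, H. Geiges and K. Zehmisch, {\em
Pseudorotations of the 2-disc and Reeb flows on the 3-sphere}, Ergodic
Theory Dynam. Systems {\bf 42} (2022), 402--436.

\bibitem[CGG]{CGG} E. \c{C}ineli, V. L. Ginzburg and B. Z. G\"urel, {\em
Closed orbits of dynamically convex Reeb flows: towards HZ- and
multiplicity conjectures}, arXiv:2410.13093.

\bibitem[CHHL]{CHHL} D. Cristofaro-Gardiner, U. Hryniewicz, M. Hutchings
and H. Liu, {\em Contact three-manifolds with exactly two simple Reeb
orbits}, Geom. Topol. {\bf 27} (2023), 3801--3831.

\bibitem[CM]{CM} D. Cristofaro-Gardiner and M. Mazzucchelli, {\em The
action spectrum characterizes closed contact 3-manifolds all of whose
Reeb orbits are closed}, Comment. Math. Helv. {\bf 95} (2020), 461--481.

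\bibitem[DM]{DM} J.-P. Dufour and P. Molino, {\em Compactification
d'actions de $\R^n$ et variables action-angle avec singularit\'es}, in
Symplectic geometry, groupoids, and integrable systems, Math. Sci. Res.
Inst. Publ. {\bf 20}, Springer, 1991, 151--167.

\bibitem[E]{E} L. H. Eliasson, {\em Normal forms for Hamiltonian systems
with Poisson commuting integrals -- elliptic case}, Comment. Math. Helv.
{\bf 65} (1990), 4--35.

\bibitem[GGM]{GGM} V. L. Ginzburg, B. Z. G\"urel and M. Mazzucchelli,
{\em On the spectral characterization of Besse and Zoll Reeb flows}, Ann.
Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 38} (2021), 549--576.

\bibitem[GNT]{GNT} O. Goertsches, H. Nozawa and D. T\"oben, {\em
Equivariant cohomology of K-contact manifolds}, Math. Ann. {\bf 354}
(2012), 1555--1582.

\bibitem[HN]{HN} P. Hartman and L. Nirenberg, {\em On spherical image
maps whose Jacobians do not change sign}, Amer. J. Math. {\bf 81} (1959),
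901--920.

\bibitem[K]{K} A. B. Katok, {\em Ergodic perturbations of degenerate
integrable Hamiltonian systems}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 37}
(1973), 539--576.

\bibitem[L]{L} E. Lerman, {\em Normal modes in symplectic stratified
spaces}, arXiv preprint, 1999.

\bibitem[LT]{LT} E. Lerman and S. Tolman, {\em Hamiltonian torus actions
on symplectic orbifolds and toric varieties}, Trans. Amer. Math. Soc.
{\bf 349} (1997), 4201--4230.

\bibitem[MY]{MY} J. Mallet-Paret and J. A. Yorke, {\em Snakes: oriented
families of periodic orbits, their sources, sinks, and continuation}, J.
Differential Equations {\bf 43} (1982), 419--450.

\bibitem[MZ]{MZ} E. Miranda and N. T. Zung, {\em Equivariant normal form
for nondegenerate singular orbits of integrable Hamiltonian systems},
Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 37} (2004), 819--839.

\bibitem[R]{R} P. Rukimbira, {\em Topology and closed characteristics of
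K-contact manifolds}, Bull. Belg. Math. Soc. Simon Stevin {\bf 2} (1995),
349--356.

\bibitem[W]{W} A. W. Wadsley, {\em Geodesic foliations by circles}, J.
Differential Geom. {\bf 10} (1975), 541--549.

\end{thebibliography}

\end{document}
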